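# Nuclear and supernova constraints on lepton-number-violating coherent neutrino-nucleus scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** A light scalar that converts neutrinos into antineutrinos is a standard target of coherent neutrino-nucleus scattering experiments. We show that two other effects of this mediator probe smaller couplings.

First, the field responsible for the scattering gives neutrinos a Majorana mass inside the nucleus. The KamLAND-Zen limit on neutrinoless double beta decay then requires $g=\sqrt{|g_\nu g_q|}<(5\text{–}15)\times10^{-6}$ for mediator masses of 1–100 MeV. This holds for any ratio of the neutrino and quark couplings and uses the weakest limit quoted by the collaboration. It improves on scattering data above about 25 MeV. At 100 MeV the allowed cross section falls by one to two orders of magnitude, depending on the nuclear matrix element.

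Second, the neutronization burst of a supernova is opaque to itself through resonant mediator production. Observing a standard burst would probe $g_\nu\simeq(1\text{–}3)\times10^{-8}$ for masses of 1–20 MeV. For equal couplings, this is two orders of magnitude below present scattering limits and the forecasts for DARWIN and RES-NOVA.

## I. Introduction

Coherent elastic neutrino-nucleus scattering (CE$\nu$NS) has now been seen with accelerator, reactor and solar neutrinos [1–3]. Each measurement limits new light particles that couple to neutrinos and quarks. For a scalar mediator, the leading scattering limits come from reactor experiments, most recently the second run of CONUS+ [2, 4, 5].

Astrophysical neutrinos offer another route. Suliga and Tamborra [6] forecast that DARWIN and RES-NOVA would reach $g\sim10^{-5}$ for mediator masses of 1–100 MeV, using a galactic supernova (SN) or one year of solar neutrinos. A scalar that conserves lepton number produces sterile neutrinos, so SN 1987A energy loss excludes a further band of couplings [7, 8]. A lepton-number-violating (LNV) scalar produces only active states and escapes that argument. Reference [6] left its effects on the SN open.

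In this work we use lepton number violation itself as the signal, building on two earlier ideas.

Kovalenko, Krivoruchenko and Šimkovic [9] showed that LNV contact interactions with quarks induce a Majorana mass in nuclear matter, which affects neutrinoless double beta ($0\nu\beta\beta$) decay. They assumed an infinite nucleus and a mediator much heavier than the Fermi momentum. We treat a light mediator and a finite nucleus, and connect the result to CE$\nu$NS.

It has also long been known that LNV reactions can erase the lepton number of a collapsing core [10]. Reference [11], which considers mediators above 100 MeV, notes that antineutrinos might then replace the $\nu_e$ burst. We compute the resonant conversion of the burst outside the neutrinosphere, which needs no model of the modified core.

Section II defines the model and the present scattering reach. Section III derives the $0\nu\beta\beta$ bound, and Sec. IV treats the neutronization burst. Section V compares both with other constraints, and Sec. VI concludes. Two appendices give details. Our results concern the LNV scalar only; we do not improve the bounds on vector or lepton-number-conserving mediators.

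## II. Coherent neutrino-nucleus scattering

### A. New scalar mediator

We consider a real scalar of mass $m_\phi$ with flavor-universal couplings,

$$
\mathcal L\supset-\Big(\frac{g_\nu}{2}\,\phi\sum_\alpha\nu_{\alpha L}^TC\nu_{\alpha L}+{\rm h.c.}\Big)-g_q\,\phi\sum_q\bar qq ,\qquad g\equiv\sqrt{|g_\nu g_q|}. \tag{1}
$$

A nucleus has a scalar density $\rho_s$ with total charge $Q_s\simeq14A+1.1Z$, the value used in Ref. [6]. It sources a static field $\phi$, and neutrinos acquire a position-dependent Majorana mass $\delta m=g_\nu\phi$ that obeys

$$
(-\nabla^2+m_\phi^2)\,\delta m=-g_\nu g_q\,\rho_s . \tag{2}
$$

Any constant part of $\phi$ is included in the physical vacuum masses.

Coherent scattering is Born scattering on this mass profile. For momentum transfer $Q$, the squared spinor factor is $Q^2$, so $d\sigma_\phi/d\Omega=Q^2|\widetilde{\delta m}(Q)|^2/16\pi^2$. With target mass $m_T$ and recoil energy $E_r=Q^2/2m_T$, we have $d\Omega=2\pi m_T\,dE_r/E_\nu^2$. Therefore

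$$
\frac{d\sigma_\phi}{dE_r}=\frac{g^4Q_s^2\,m_T^2E_r}{4\pi E_\nu^2\,(Q^2+m_\phi^2)^2}\,F^2(Q), \tag{3}
$$

where $F$ is the nuclear form factor. This is the cross section used in Refs. [2, 6, 7], so our $g$ is the parameter constrained in those works.

### B. Reach of present scattering data

The standard cross section is $G_F^2m_TQ_w^2(1-u)F^2/4\pi$, where $Q_w$ is the weak charge and $u=Q^2/4E_\nu^2$. The fractional excess of recoils due to the scalar is then

$$
\Delta=\frac{2g^4Q_s^2}{G_F^2Q_w^2\,(Q^2+m_\phi^2)^2}\,\frac{\langle u\rangle}{\langle1-u\rangle}, \tag{4}
$$

with averages taken over the flux at $E_\nu>Q/2$.

CONUS+ observes germanium recoils near 1 keV, so $Q^2\simeq140\ {\rm MeV}^2$ and $Q_s/Q_w\simeq27$. A reactor spectrum falling as $e^{-E_\nu/0.85\,{\rm MeV}}$ gives $\langle u\rangle/\langle1-u\rangle\simeq4$. With $m_\phi$ in MeV,

$$
\Delta_{\rm Ge}\simeq\frac{4.3\times10^{25}\,g^4}{(140+m_\phi^2)^2}. \tag{5}
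$$

The Run 2 prediction is $1701\pm198$ events [2]. We take a 20% excess, or 1.7 times this uncertainty, to represent the present reach:

$$
g_{\rm scat}\simeq2.6\times10^{-7}\sqrt{140+m_\phi^2}. \tag{6}
$$

Equation (6) is our estimate for comparison, not a published contour. It is representative of the whole mass range, since CONUS+ remains slightly stronger than COHERENT at 100 MeV [4].

## III. Double beta decay

### A. Majorana mass inside the nucleus

The virtual neutrino exchanged in $0\nu\beta\beta$ decay propagates through the same profile $\delta m$ that determines Eq. (3).

We model the nucleus as a uniform sphere of radius $R=1.2A^{1/3}$ fm and set $x=m_\phi R$. The regular solution of Eq. (2) inside the sphere is a constant plus a multiple of $\sinh(m_\phi r)/r$. Matching its value and slope to $e^{-m_\phi r}/r$ at $r=R$ gives

$$
|\delta m(r)|=\frac{3g^2Q_s}{4\pi Rx^2}\left[1-(1+x)e^{-x}\,\frac{\sinh m_\phi r}{m_\phi r}\right],\qquad r\le R. \tag{7}
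$$

The profile has a fixed phase and decreases outward. Its smallest value in the nucleus is

$$
|\delta m(R)|=\frac{g^2Q_s}{4\pi R}\,h(x),\qquad h(x)=\frac{3}{2x^3}\left[x-1+(1+x)e^{-2x}\right], \tag{8}
$$

with $h(0)=1$.

For $^{136}$Xe, $R=6.17$ fm and $Q_s=1963$, so $Q_s/4\pi R=5.0$ GeV. A light mediator with $g=10^{-5}$ thus induces a mass of 0.5 eV, well above the experimental limit.

The finite nuclear size is essential here. The infinite-medium formula, which keeps only the first term of Eq. (7), exceeds Eq. (8) by a factor of 3 at 100 MeV and of 3000 at 1 MeV.

### B. Decay amplitude

To first order in the mass matrix, only its $ee$ element $M(\mathbf x)=m_{\beta\beta}+\delta m(\mathbf x)$ enters, where $m_{\beta\beta}$ is the vacuum value. Appendix A shows that the LNV propagator between the two decaying nucleons, at imaginary energy $i\omega$, is

$$
K_\omega(\mathbf x,\mathbf y)=\frac{M(\mathbf x)+M(\mathbf y)}{2}\,\frac{e^{-|\omega||\mathbf x-\mathbf y|}}{4\pi|\mathbf x-\mathbf y|}+\text{terms in }\nabla M,\ \nabla^2M. \tag{9}
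$$

The first term is the standard light-neutrino propagator with the local mass in place of $m_{\beta\beta}$.

The transition is dominated by nucleon separations of 1–2 fm [12], which are small compared with $R$. We therefore use the local-density approximation: we neglect the gradient terms and keep the standard nuclear matrix element. We restrict to $m_\phi\le100$ MeV, where the range of the force is at least 2 fm. The experiment then constrains

$$
|m_{\beta\beta}+\delta m_{\rm eff}|,\qquad|\delta m_{\rm eff}|=\xi\,|\delta m(R)|, \tag{10}
$$

where $\xi$ accounts for the average over the position of the decaying pair.

Any non-negative weight inside the sphere gives $\xi\ge1$. For a uniform weight, integrating Eq. (7) gives $\xi=3[1-(1+x)h]/(x^2h)$. This rises from 1.2 for a light mediator to 1.7 at 100 MeV. In an oscillator basis the valence orbits have rms radii of 5.4–5.9 fm, which is less than $R$. We adopt the edge value $\xi=1$.

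### C. Constraints from KamLAND-Zen

KamLAND-Zen finds $T_{1/2}>3.8\times10^{26}$ yr at 90% CL. This bounds the effective mass by $m_{\rm lim}=28$–122 meV, where the range reflects the nuclear matrix element [13]. Ab initio calculations favor small matrix elements [14], so we take 122 meV as our reference.

In the absence of a cancellation in Eq. (10), Eq. (8) gives

$$
\boxed{\,g<4.9\times10^{-6}\left(\frac{m_{\rm lim}}{122\ {\rm meV}}\right)^{1/2}\left[\xi\,h\!\left(\frac{m_\phi}{32.0\ {\rm MeV}}\right)\right]^{-1/2}} \tag{11}
$$

**Table I.** Upper limits on $g$ for $\xi=1$, compared with the scattering reach of Eq. (6). Couplings are in units of $10^{-6}$. The last column is the largest CONUS+ excess still allowed for $m_{\rm lim}=122$ meV.

| $m_\phi$ [MeV] | $h$ | $g$ (122 meV) | $g$ (28 meV) | $g_{\rm scat}$ | $\Delta_{\rm Ge}$ |
|---|---|---|---|---|---|
| 1 | 0.969 | 5.0 | 2.4 | 3.1 | 1.4 |
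| 10 | 0.739 | 5.8 | 2.8 | 4.0 | 0.81 |
| 20 | 0.556 | 6.6 | 3.2 | 6.1 | 0.28 |
| 30 | 0.427 | 7.6 | 3.6 | 8.4 | 0.13 |
| 50 | 0.265 | 9.6 | 4.6 | 13 | 0.052 |
| 100 | 0.105 | 15 | 7.3 | 26 | 0.023 |

The bound depends only on the product $g_\nu g_q$. Its ratio to $g_{\rm scat}$ is independent of the normalization of $Q_s$, since both observables depend on $g^2Q_s$.

A cancellation against the vacuum mass has a limited effect. The cosmological bound $\sum m_\nu<0.12$ eV [15] implies $|m_{\beta\beta}|\lesssim50$ meV. By the triangle inequality, $m_{\rm lim}$ then rises at most from 122 to about 172 meV, which weakens the limit on $g$ by 19%.

## IV. Supernova neutrinos

Shortly after core bounce, a SN emits a burst made mostly of $\nu_e$. Its peak luminosity is $(3.3\text{–}3.5)\times10^{53}$ erg/s and its width is 5–7 ms, nearly independently of the progenitor [16]. We ask for which couplings such a burst could leave the star unchanged.

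### A. Mediator production outside the neutrinosphere

Two electron neutrinos can fuse into an on-shell scalar. The squared amplitude is $|g_\nu|^2s$, so

$$
\sigma(\nu_e\nu_e\to\phi)=\pi|g_\nu|^2\,\delta(s-m_\phi^2),\qquad s=2E_1E_2(1-\cos\theta). \tag{12}
$$

A real scalar decays equally into $\nu\nu$ and $\bar\nu\bar\nu$. If it is instead absorbed by matter or decays into photons, it yields no leptons. In every case, each fusion removes on average two units of lepton number, whatever the value of $g_q$.

We describe the source as a uniformly bright sphere of radius $R_\nu$ [17]. It emits $\dot N$ neutrinos per unit time with normalized spectrum $f(E)$. Along any ray leaving the sphere, the number density is

$$
dn=\frac{\dot N}{4\pi^2R_\nu^2}\,f(E)\,dE\,d\Omega. \tag{13}
$$

The flow is quasi-stationary, because $R_\nu/c\simeq0.3$ ms is much shorter than the burst.

Neutrinos moving in a given direction fill a half-cylinder downstream of the sphere. We need the volume $V(\theta)$, outside the sphere, that is common to two half-cylinders at relative angle $\theta$.

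A plane parallel to both directions cuts the sphere in a disk of radius $a$. In that plane, the common region lies between the disk and two tangents that meet at angle $\theta$. Its area is that of a kite, $a^2\cot(\theta/2)$, minus that of a sector, $a^2(\pi-\theta)/2$. Integrating $a^2=R_\nu^2-z^2$ over the height $z$ of the plane gives

$$
V(\theta)=\frac{4R_\nu^3}{3}\,W,\qquad W=\cot\frac\theta2-\frac{\pi-\theta}{2}. \tag{14}
$$

The resonance condition fixes $1/\sin(\theta/2)=\zeta\equiv2\sqrt{E_1E_2}/m_\phi$. Hence $W(\zeta)=\sqrt{\zeta^2-1}-\arccos(1/\zeta)$ for $\zeta>1$, and $W=0$ otherwise.

Including a factor $1/2$ for identical particles, the fusion rate is

$$
\dot N_\phi=\frac12\Big(\frac{\dot N}{4\pi^2R_\nu^2}\Big)^2\!\int\! dE_1dE_2\,f(E_1)f(E_2)\;8\pi^2\!\int\! d\cos\theta\;V(\theta)\,(1-\cos\theta)\,\sigma . \tag{15}
$$

The delta function turns the last integral into $\pi|g_\nu|^2m_\phi^2V/(4E_1^2E_2^2)$. The mean number of fusions per emitted neutrino, $\tau=2\dot N_\phi/\dot N$, is therefore

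$$
\boxed{\,\tau=\frac{|g_\nu|^2m_\phi^2\,\dot N}{6\pi R_\nu}\left\langle\frac{W(\zeta)}{E_1^2E_2^2}\right\rangle} \tag{16}
$$

For $\tau\ll1$, this is the fraction of the burst's lepton number that is destroyed. It is second order in the coupling, whereas the recoil rate in Eq. (3) is fourth order.

### B. Constraints from the neutronization burst

Our benchmark has $L=3.3\times10^{53}$ erg/s, $R_\nu=100$ km and $f\propto E^5e^{-E/2\,{\rm MeV}}$. This pinched spectrum has a mean energy of 12 MeV, typical of the burst [16, 18].

It follows that $\dot N=1.72\times10^{58}\ {\rm s^{-1}}$, $\dot N/6\pi R_\nu=1.18\times10^{18}\ {\rm MeV}^2$ and $\langle E^{-2}\rangle=1/(80\ {\rm MeV}^2)$. Thus

$$
\tau=1.85\times10^{14}\,|g_\nu|^2\Big(\frac{m_\phi}{\rm MeV}\Big)^2\,\overline W, \tag{17}
$$

where $\overline W$ is the spectral average evaluated in Appendix B.

If $\tau\gtrsim1$, the standard radiation field cannot stream freely out of the star. We take $\tau=1$ as the sensitivity threshold, as is done with the one-scattering criterion of Ref. [6].

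**Table II.** Neutrino coupling at which the neutronization burst becomes opaque to itself.

| $m_\phi$ [MeV] | 1 | 3 | 10 | 20 |
|---|---|---|---|---|
| $\overline W$ | 13.5 | 3.56 | 0.35 | 0.016 |
| $\lvert g_\nu\rvert$ at $\tau=1$, in units of $10^{-8}$ | 2.0 | 1.3 | 1.2 | 2.9 |

We stop at 20 MeV, because heavier mediators are produced only by the tail of the spectrum. The threshold scales as $(\tau R_\nu/L)^{1/2}$, so a tenfold error in this combination changes it by a factor of three.

The observable signature depends on the fate of the scalar.

- **If it decays into neutrinos,** the products are shared equally among the six species. One sixth are then $\bar\nu_e$, regardless of later oscillations. In 6 ms the burst emits $10^{56}$ neutrinos. For a SN at 10 kpc, an inverse beta decay cross section of $10^{-41}\ {\rm cm^2}$, and $1.25\times10^{34}$ protons in Hyper-Kamiokande, this gives about $180\,\tau$ events at first order in $\tau$. They arrive while the standard antineutrino flux is only beginning to rise [16].
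- **If it is absorbed,** the burst is depleted. This would show up in flavor-blind detectors, including CE$\nu$NS detectors.

Table II is a forecast based on an optical-depth criterion. We have not performed a likelihood analysis or solved the transport at $\tau\gg1$. We also assume that changes inside the neutrinosphere do not compensate for the conversion outside it so as to mimic a standard burst.

## V. Discussion

### A. Summary of our findings

With the 122 meV limit, existing $0\nu\beta\beta$ data improve on the scattering reach for $m_\phi\gtrsim25$ MeV. With the 28 meV limit, they do so at all masses in Table I. At 100 MeV, the allowed non-standard cross section is reduced by a factor between about 9 and 170.

Below 50 MeV, the bound already lies under the $g\sim10^{-5}$ forecast in Ref. [6]. To illustrate what remains, consider SN neutrinos with a 4 MeV Maxwell-Boltzmann spectrum scattering on lead at $Q=25$ MeV. Here $Q_s/Q_w\simeq25$ and $\langle u\rangle/\langle1-u\rangle\simeq1.2$. Equations (4) and (11) then allow an excess of less than 3% at every mass in Table I.

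At 1–20 MeV, the neutronization burst provides the larger gain. For $|g_\nu|\ge|g_q|$ we have $g\le|g_\nu|$, so a standard burst would require $g\lesssim3\times10^{-8}$. This includes the equal-coupling benchmark of Refs. [2, 4, 6]. The value is at least 150 times smaller than $g_{\rm scat}$ at the same mass. For a dominant quark coupling, the reach is

$$
g\simeq5\times10^{-7}\,\big(|g_q|/10^{-5}\big)^{1/2}. \tag{18}
$$

### B. Comparison with existing bounds

- **Double beta decay.** Earlier studies of this model [6, 7] used only the emission of a real scalar. That process is closed above the $Q$-value of a few MeV and constrains $g_\nu$ alone. The contact limit is covered by Ref. [9]. To our knowledge, Eq. (11) is the first bound from the induced mass for mediators of 1–100 MeV.

- **Meson decays.** These give $|g_\nu|\lesssim10^{-3}$ [7]. The decay $K^+\to\pi^+\phi$ limits $g_q$ to roughly $10^{-5}$, depending on the flavor structure [19], and so competes with Table I for equal couplings. For an arbitrary ratio, the two limits together give only $g\lesssim10^{-4}$.

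- **Supernovae.** The absence of high-energy events from SN 1987A excludes $|g_\nu|m_\phi\gtrsim10^{-9}$ MeV, provided that the scalar escapes from the core [20]. That work leaves the trapping regime open, and Ref. [21] likewise forecasts the signal of escaping scalars. Our argument applies to the trapping regime. The decays into massless Majorons studied in Ref. [22] are a different process.

- **Cosmology.** Scalars lighter than a few MeV that thermalize with neutrinos are disfavored by the radiation density of the early Universe [23]. There the burst offers an independent test. Between a few MeV and 20 MeV, it would cover the gap between the SN 1987A band and the scattering limits.

Both of our results rely on the $ee$ element of the neutrino coupling. If that element vanishes, scattering experiments remain the relevant probe.

## VI. Conclusions

We have derived two constraints on the LNV scalar mediator of coherent neutrino-nucleus scattering.

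The first follows from existing $0\nu\beta\beta$ data and applies to the same product of couplings that scattering experiments measure. It gives $g<9.6\times10^{-6}$ at 50 MeV and $g<1.5\times10^{-5}$ at 100 MeV, beyond the present scattering reach. Its main approximation is the local-density treatment, which a shell-model evaluation of Eq. (A2) could remove.

The second is a forecast for the next galactic SN. For equal couplings and masses up to 20 MeV, it lowers the reach from $g\sim10^{-5}$ to a few times $10^{-8}$. Neutrino transport simulations with on-shell mediators would be needed to turn it into a limit at a stated confidence level.

## Appendix A: Neutrino propagation through the mass profile

Let $\mathbf p=-i\nabla$ and $G=(\omega^2+\mathbf p^2)^{-1}$. The kernel of $G$ is $e^{-|\omega|r}/4\pi r$, with $r=|\mathbf x-\mathbf y|$. One mass insertion between two Weyl propagators gives $K_\omega=GNG$, where

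$$
\begin{aligned}
N&=-(i\omega-\boldsymbol\sigma\!\cdot\!\mathbf p)\,M\,(i\omega+\boldsymbol\sigma\!\cdot\!\mathbf p)\\
&=\omega^2M+p_iMp_i+\boldsymbol\sigma\!\cdot\!(\nabla M\times\mathbf p+\omega\nabla M).
\end{aligned} \tag{A1}
$$

The normalization is such that $K_\omega=MG$ for constant $M$.

The identity $[p_i,[p_i,M]]=-\nabla^2M$ gives $p_iMp_i=\tfrac12\{\mathbf p^2,M\}+\tfrac12\nabla^2M$. Hence, exactly to first order in $M$,

$$
K_\omega=\tfrac12\{M,G\}+\tfrac12\,G\,(\nabla^2M)\,G+G\,\boldsymbol\sigma\!\cdot\!(\nabla M\times\mathbf p+\omega\nabla M)\,G . \tag{A2}
$$

The first term is the one displayed in Eq. (9). We now estimate the other two.

For a light mediator, $|\nabla^2M|=3|\delta m(R)|/R^2$ inside the nucleus and vanishes outside. The Cauchy-Schwarz inequality gives

$$
\int_{|\mathbf z|<R}\frac{d^3z}{|\mathbf x-\mathbf z|\,|\mathbf y-\mathbf z|}\le4\pi R .
$$

The second term of Eq. (A2) is therefore at most $3|\delta m(R)|/8\pi R$ in magnitude. Relative to $|\delta m(R)|/4\pi r$, this is $3r/2R$. For two nucleons at the edge, the bound is half as large.

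For a slowly varying gradient, the third term has relative size $r|\nabla M|/2|M|$, which equals $(1+x)r/2R$ at the edge. For $s$-wave electrons it multiplies the difference or the cross product of the two nucleon spins. It therefore does not connect two spin-singlet pairs.

We have not evaluated these terms with nuclear wave functions. They may change $\xi$ by tens of percent, which is comparable to the margin gained by using the edge value. Even $\xi=1/2$ would weaken Eq. (11) by only a factor of 1.4, leaving it below $g_{\rm scat}$ at 100 MeV.

## Appendix B: Spectral average for the neutronization burst

We define $\overline W=\langle W/E_1^2E_2^2\rangle/\langle E^{-2}\rangle^2$ and take $f\propto E^5e^{-E/T}$ with $T=2$ MeV.

Substitute $E_{1,2}=(Tz/2)\,e^{\pm y}$. The measure becomes $dE_1dE_2=(T^2/2)\,z\,dz\,dy$, and the $y$ integral of $e^{-z\cosh y}$ is $2K_0(z)$. Since $\int_0^\infty z^7K_0\,dz=2304$,

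$$
\overline W=\frac1{2304}\int_{m_\phi/T}^\infty dz\;z^7K_0(z)\;W\!\Big(\frac{zT}{m_\phi}\Big). \tag{B1}
$$

The derivative $W'(\zeta)=\sqrt{1-\zeta^{-2}}$ is increasing, so $W$ is convex. The mean of $z$ under the weight in Eq. (B1) is $2^7\,\Gamma(9/2)^2/2304=7.52$. Jensen's inequality then gives the closed-form bound

$$
\overline W\ge W\!\left(15.0\ {\rm MeV}/m_\phi\right). \tag{B2}
$$

The right-hand side equals 13.5, 3.54 and 0.28 at 1, 3 and 10 MeV.

The entries of Table II at 1 and 3 MeV follow from the expansion $W\simeq\zeta-\pi/2+1/(2\zeta)$. Those at 10 and 20 MeV follow from Eq. (B1), summed in unit steps of $z$ with tabulated values of $K_0$.
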